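\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}

\title{Ehrhart coefficients of arbitrary period from a notched cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
McAllister proved that the non-leading Ehrhart coefficients of a rational
polytopal ball can have arbitrary prescribed periods. His proof rests on
Liu's theorem on cyclic polytopes. We give a short proof that quotes no
result of Ehrhart theory: remove $n$ half-open notches from the cube
$[0,3]^n$ and count what was removed. A separate final section shows that
the polytope can also be chosen convex.
\end{abstract}

\maketitle

\section{Introduction}

For a bounded set $X\subset\R^n$ and an integer $t\ge1$, put
$E_X(t)=\#(tX\cap\Z^n)$. This count is additive on disjoint unions and
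multiplicative on Cartesian products. It is invariant under \emph{lattice
automorphisms} $x\mapsto Ux+v$, where $U\in GL_n(\Z)$ and $v\in\Z^n$.

For a rational polytope, Ehrhart \cite{Ehr} showed that
$E_X(t)=\sum_{i=0}^n c_i(t)t^i$ with periodic functions $c_i\colon\Z\to\Q$.
The $c_i$ are unique, as one sees by restricting $t$ to residue classes.
The list of their minimal periods is the \emph{period sequence} of $X$.

Following \cite{McA,MR}, a \emph{rational polytopal ball} is a topological
ball that is a finite union of convex rational polytopes with the same
affine span, any two of which are disjoint or meet in a common facet.

\begin{theorem}[McAllister {\cite[Theorem 1.2]{McA}}]\label{main}
For any positive integers $p_0,\dots,p_{n-1}$ there is an $n$-dimensional
rational polytopal ball with period sequence $(p_0,\dots,p_{n-1},1)$.
\end{theorem}

\subsection*{Previous work}
Convex examples were given by Beck, Sam and Woods \cite{BSW} when
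$p_{n-1}\mid\dots\mid p_0$, and by McAllister and Moriarity \cite{MM} when
$n=2$. McAllister and Rochais \cite{MR} gave convex examples for
$(1,p,1,\dots,1)$, extended to $(p_0,p_1,1,\dots,1)$ in \cite{McA}. They
also gave nonconvex examples for $(1,\dots,1,p,1)$ when $3\le n\le11$ or
$n=13$.

The only earlier proof of Theorem~\ref{main} that we know is the one in
\cite{McA}. It starts from a simplex of \cite{BSW} with period sequence
$(p,1,\dots,1)$, and moves the period to degree $i$ by multiplying the
count by a multiple of $t^i$. This monomial is obtained as the difference
of the Ehrhart polynomials of two cyclic polytopes, by a theorem of Liu
\cite{Liu} whose known proofs are described in \cite{McA} as ``far from
trivial''. The minus sign in the difference comes from pyramids over a
special pentagon \cite{MM,MR}. The resulting pieces are moved into convex
position and attached to a central lattice polytope.

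\subsection*{What is new}
We keep McAllister's plan of multiplying the count of that simplex by
$t^i$, but we obtain $t^i$ as the count of the half-open cube $[0,1)^i$.
Half-open pieces can be used because we \emph{remove} them from the corners
of a cube, which leaves a closed set. Nothing then has to cancel, so cyclic
polytopes, Liu's theorem, the pentagon and the convex-position argument
are all unnecessary. The ball is explicit and star-shaped.
Section~\ref{proof} is the entire proof, including the fact needed about
the simplex and the common-facet condition.

Section~\ref{convex} is not needed for Theorem~\ref{main}. With somewhat
more work, it proves the following strengthening, which to our knowledge
is new.

\begin{theorem}\label{cvx}
For any positive integers $p_0,\dots,p_{n-1}$ there is an $n$-dimensional
convex rational polytope with period sequence $(p_0,\dots,p_{n-1},1)$.
\end{theorem}

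\section{Proof of Theorem \ref{main}}\label{proof}

The function $s_p(t)=\lceil t/p\rceil-t/p$ is $p$-periodic and vanishes
exactly at the multiples of $p$, so its minimal period is $p$. Let
\[
S_{d,p}=\{y\in\R_{\ge0}^d:\ py_1+y_2+\dots+y_d<1\}.
\]

\begin{lemma}\label{simplex}
For all $d\ge1$, the count $E_{S_{d,p}}$ is a polynomial plus a periodic
function of minimal period $p$.
\end{lemma}

\begin{proof}
For $d=1$ the count is $t/p+s_p(t)$. Suppose $E_{S_{d,p}}=f+\psi$, with $f$
a polynomial and $\psi$ of minimal period $p$. Moving a constant into $f$,
assume that $\psi$ has mean zero. Slicing by the last coordinate gives
\[
E_{S_{d+1,p}}(t)=\sum_{u=1}^t f(u)+\sum_{u=1}^t\psi(u).
\]
The first sum is a polynomial. The second, $\Psi(t)$, is $p$-periodic
because $\psi$ has mean zero. It has no smaller period because
$\Psi(t)-\Psi(t-1)=\psi(t)$.
\end{proof}

\subsection*{The construction}
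Use coordinates $x_0,\dots,x_{n-1}$ on $C=[0,3]^n$. For $0\le i<n$ put
\begin{align*}
\lambda_i(x)&=p_i(3-x_i)+x_{i+1}+\dots+x_{n-1},\\
N_i&=\{x\in C:\ x_j<1\text{ for all }j<i,\ \ \lambda_i(x)<1\},
\end{align*}
and let
\[
Q=C\setminus(N_0\cup\dots\cup N_{n-1}).
\]
For $n=2$, this is a square with a triangle removed at one corner and a
rectangle removed at the opposite corner.

\subsection*{The count}
If $k<i$, then $\lambda_k\ge x_i$ and $\lambda_i\ge3-x_i$ on $C$. Hence
\begin{equation}\label{apart}
\lambda_i+\lambda_k\ge3\quad\text{on $C$ whenever $i\ne k$,}
\end{equation}
and the notches $N_i$ are pairwise disjoint. The reflection
$x_i\mapsto3-x_i$ carries $N_i$ onto $[0,1)^i\times S_{n-i,p_i}$. Therefore
\[
\boxed{\;E_Q(t)=(3t+1)^n-\sum_{i=0}^{n-1}t^i\,E_{S_{n-i,p_i}}(t).\;}
\]
By Lemma~\ref{simplex}, this is a polynomial minus
$\sum_{i<n}\psi_i(t)t^i$, where $\psi_i$ has minimal period $p_i$. So $Q$
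has period sequence $(p_0,\dots,p_{n-1},1)$. It remains to check the two
parts of the definition of a polytopal ball.

\subsection*{$Q$ is a ball}
The set $Q$ is formed by finite unions and intersections from the
half-spaces $x_j\ge0$, $x_j\le3$, $x_j\ge1$ and $\lambda_i\ge1$. Each
contains $c=(\frac32,\dots,\frac32)$ in its interior, so each can be
written $\ell(x-c)\le1$ with $\ell$ linear. Replacing unions by minima and
intersections by maxima gives $Q-c=\{v:g(v)\le1\}$, with $g$ continuous and
positively homogeneous. Since $Q$ is bounded, $g(v)>0$ for $v\ne0$. Thus
$v\mapsto g(v)v/\|v\|$, with $0\mapsto0$, is a homeomorphism from $Q-c$
onto the closed unit ball of $\R^n$.

\subsection*{Convex pieces meeting in facets}
For $n=1$, $Q$ is a rational segment, so let $n\ge2$. Put
$h_i=5\lambda_i-4$. Then $Q$ consists of the $x\in C$ with
$\max(x_0,\dots,x_{i-1},h_i)\ge1$ for every $i$. By \eqref{apart}, at any
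point of $C$,
\begin{equation}\label{one}
h_i\le3\quad\Longrightarrow\quad h_k\ge4\ \text{ for all }k\ne i.
\end{equation}
Define the convex rational polytopes
\begin{align*}
H&=\{x\in C:\ h_i\ge\max(1,x_0,\dots,x_{i-1})\text{ for all }i\},\\
P_{ij}&=\{x\in C:\ x_j\ge\max(1,x_0,\dots,x_{i-1},h_i)\}
\qquad(0\le j<i<n).
\end{align*}
They cover $Q$, and $H\subset Q$. Since $h_i\le3$ on $P_{ij}$, \eqref{one}
shows that $P_{ij}\subset Q$ and that $P_{ij}\cap P_{kl}=\emptyset$ for
$k\ne i$.

The remaining pairs are $P_{ij},P_{il}$ with $j\ne l$, and $P_{ij},H$. The
two members of such a pair lie on opposite sides of the hyperplane
$x_j=x_l$, respectively $x_j=h_i$. They meet that hyperplane in the same
set (use \eqref{one} in the second case), so their intersection is a common
face. Choose an interior point of $C$ at which the two functions being
equated are $2$ and the others among $x_0,\dots,x_{i-1},h_i$ are $1$. This
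is possible because $h_i$ does not involve $x_0,\dots,x_{i-1}$ and takes
every value in $(-4,11)$ in the interior of $C$. Near this point, again
using \eqref{one}, the two pieces are exactly the two closed sides of the
hyperplane. So both are $n$-dimensional and their common face is a facet.
This proves Theorem~\ref{main}.\qed

\section{A supplement: convex polytopes}\label{convex}

To keep the cube convex, we cut along whole faces instead of at corners.
This replaces $t^i$ by $(Lt+1)^i$, where $L$ is the side of the cube. The
binomial theorem corrects for the change, provided that we have enough cuts.

Write $F\equiv F'$ if $F-F'$ is a polynomial. A \emph{cut} in $\R^d$ is a
finite, possibly empty, union of sets
\[
\{y\in\R_{\ge0}^d:\ a\cdot y<b\},\qquad a_1,\dots,a_d,b\in\Q_{>0}.
\]
A cut is bounded, and its complement in the orthant is a convex rational
polyhedron. Let $M_d$ be the set of periodic functions $\psi\colon\Z\to\Q$
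such that $E_G\equiv\psi$ for some cut $G\subset\R^d$. The cut $[0,1/p)$
shows that $s_p\in M_1$.

\begin{lemma}\label{cuts}
The sets $M_d$ have the following properties.
\begin{enumerate}
\item[(a)] If $\psi\in M_d$ and $r\in\Z$, then $t\mapsto\psi(rt)$ lies in
$M_d$.
\item[(b)] If $d\ge2$, then $M_d$ is closed under addition.
\item[(c)] $M_d\subset M_{d+1}$ for all $d\ge1$.
\item[(d)] $-s_p\in M_2$ for all $p\ge1$.
\end{enumerate}
Consequently, for $d\ge2$, the set $M_d$ contains every integer linear
combination of the functions $s_p$.
\end{lemma}

The cut in (d) plays the role of the pentagon of \cite{MM}, and the use of
pyramids in (c) follows \cite{MR}. The triangle counted in (d) is a
half-open relative of the period-collapse triangles of \cite{MW,CLS}. Its
choice was suggested by the link between period collapse and
T-singularities \cite{KW}. No result of these papers is used.

\begin{proof}
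(a) Adding a multiple of a period of $\psi$ to $r$, we may assume $r>0$.
Now dilate the cut by $r$.

(b) Let $G_1,G_2\subset[0,r]^d$ be cuts, and choose an integer $R>dr$. The
cut $S=\{y\ge0:\sum_k y_k<R\}$ has the polynomial count
$\binom{Rt+d-1}{d}$. We place $G_1$ and $G_2$ at two of the corners that it
creates. For $j=1,2$, let $A_j$ be the lattice automorphism that replaces
$y_j$ by $\sum_k y_k-R$, and put $G_j'=A_j^{-1}(G_j)$. On $G_j'$ we have
$\sum_k y_k\ge R$ and $0\le y_k\le r$ for $k\ne j$, hence $y_j>r$. So
$S,G_1',G_2'$ are disjoint subsets of the orthant, and their union $G$
satisfies $E_G\equiv E_{G_1}+E_{G_2}$.

To see that $G$ is a cut, note that an inequality $a\cdot y<b$ of $G_j$
pulls back under $A_j$ to
\[
a_j\sum_k y_k+\sum_{k\ne j}a_ky_k<b+a_jR,
\]
which again has positive coefficients. A point $y\ge0$ outside $S$ has
$A_jy\ge0$. It therefore lies in $G_j'$ exactly when it satisfies one of
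these pulled-back inequalities.

(c) Given a cut $G\subset\R^d$, replace each inequality $a\cdot y<b$ by
$a\cdot y+by_{d+1}<b$. This gives a cut in $\R^{d+1}$ with count
$\sum_{u=1}^tE_G(u)$. Hence a periodic function $\Psi$ lies in $M_{d+1}$
whenever its difference $\Psi(t)-\Psi(t-1)$ lies in $M_d$.

Now let $\psi\in M_d$. Adding a constant does not affect membership, so
assume that $\psi$ has mean zero. Then $\psi(t)=\Psi(t)-\Psi(t-1)$ for a
periodic $\Psi$, and $\Psi\in M_{d+1}$. The function $\Phi(t)=-\Psi(-t-1)$
has difference $\psi(-t)$, which lies in $M_d$ by (a). So
$\Phi\in M_{d+1}$. By (a) and (b), $\psi(t)=\Psi(t)+\Phi(-t)$ lies in
$M_{d+1}$.

(d) Since $s_p(t)=s_{3p}(3t)$, by (a) we may assume $p\ge3$. Let $G$ be the
union of
\[
\{y\in\R^2_{\ge0}:\ (p^2-p-1)y_1+(p+1)y_2<p(p+1)\}
\]
and its mirror image in the diagonal. As $p^2-p-1\ge p+1$, the displayed
set contains every point of $G$ with $y_1\le y_2$. Write the lattice points
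on that side of the diagonal as $(m,m+k)$. Their number in $tG$ is
\[
T(t)=\#\{(m,k)\in\Z_{\ge0}^2:\ p^2m+(p+1)k<p(p+1)t\}.
\]
Exactly $t+\lceil t/p\rceil$ of them have $k=0$, so
$E_G(t)=2T(t)-t-\lceil t/p\rceil$. It suffices to show that $T$ is a
polynomial.

For $t\ge1$ write $(p+1)t=pm_0+j$ with $1\le j\le p$. For fixed $m$, the
condition on $k$ is
\[
0\le k<\frac{p}{p+1}\bigl(p(m_0-m)+j\bigr),
\]
and replacing $t$ by $t-1$ lowers this bound by $p$. If $m<m_0$, the bound
is at least $p$, so $p$ points are lost. If $m=m_0$, it lies in $(j-1,j)$,
so $j$ points are lost. If $m>m_0$, there are no points. Thus
$T(t)-T(t-1)=pm_0+j=(p+1)t$. Since $T(0)=0$, we get
$T(t)=(p+1)\binom{t+1}{2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cvx}]
For $0\le i<n$ put
\[
\varphi_i=\sum_{k=i}^{n-1}(-1)^{k-i}\binom ki s_{p_k}.
\]
Expanding $z^k=((z+1)-1)^k$ gives
\begin{equation}\label{binom}
\sum_{i=0}^{n-1}\varphi_i(t)(z+1)^i=\sum_{k=0}^{n-1}s_{p_k}(t)z^k.
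\end{equation}
We have $\varphi_{n-1}=s_{p_{n-1}}\in M_1$, and Lemma~\ref{cuts} gives
$\varphi_i\in M_{n-i}$ for $i\le n-2$. Choose cuts $G_i\subset\R^{n-i}$
with $E_{G_i}\equiv\varphi_i$. Then choose $r>0$ with
$G_i\subset[0,r]^{n-i}$ for all $i$, and an integer $L>2r$. Put
\[
W_i=\{x\in[0,L]^n:\ (L-x_i,x_{i+1},\dots,x_{n-1})\in G_i\}
\]
and $P=[0,L]^n\setminus(W_0\cup\dots\cup W_{n-1})$.

By the definition of a cut, $P$ is the intersection of the cube with
finitely many closed rational half-spaces. It contains $[0,L-r)^n$, so it
is an $n$-dimensional convex rational polytope. For $k<i$ we have
$x_i\le r$ on $W_k$ and $x_i\ge L-r$ on $W_i$, so the $W_i$ are pairwise
disjoint. The reflection $x_i\mapsto L-x_i$ carries $W_i$ onto
$[0,L]^i\times G_i$. Using \eqref{binom} with $z=Lt$, we obtain
\[
E_P(t)=(Lt+1)^n-\sum_{i=0}^{n-1}(Lt+1)^iE_{G_i}(t)
\equiv-\sum_{k=0}^{n-1}L^ks_{p_k}(t)\,t^k .
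\]
Since $s_{p_k}$ has minimal period $p_k$, the period sequence of $P$ is
$(p_0,\dots,p_{n-1},1)$.
\end{proof}

\end{document}
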